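\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Holomorphic homogeneous regular convex domains]{Holomorphic homogeneous regular convex domains in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which bounded convex domains in complex Banach spaces are holomorphic homogeneous regular (HHR). They are those whose Kobayashi indicatrices are uniformly isomorphic to Hilbert balls and which satisfy a uniform inequality of Kolmogorov type. We deduce a criterion in real affine terms, which covers the uniformly elliptic domains, and construct a bounded convex domain in $\ell^2$ which meets the condition on the indicatrices but is not HHR. We also show that the least squeezing constant of a convex domain in $\C^n$ has the exact order $1/\sqrt n$, and that the polydisc does not attain it for $n\geq 8$.
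\end{abstract}

\maketitle

\section{Introduction}

{\it Holomorphic homogeneous regular} (HHR) manifolds first appeared in the work of Liu, Sun and Yau \cite{lsy} on invariant metrics. They were studied further by Yeung \cite{yeung}, and by Deng, Guan and Zhang \cite{deng}, who described them by means of the squeezing function. Every bounded convex domain in $\C^n$ is HHR, by results of Frankel \cite{fr} and of Kim and Zhang \cite{kz} (see also \cite{na}). Chu, Kim and Kim \cite{ckk} carried the notion over to Banach spaces and exhibited two classes of infinite dimensional HHR domains: the bounded symmetric domains of finite rank, and the uniformly elliptic domains in Hilbert spaces. The latter are the convex domains touched at each boundary point by an inscribed ball and a circumscribed ball of fixed radii. Both classes consist of convex domains, up to biholomorphism, which raises the question of exactly which convex domains are HHR.

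Our purpose is to answer this question by a necessary and sufficient condition, valid in every Banach space. We also find the rate at which the finite dimensional theorem deteriorates as the dimension grows.

Let $\Omega$ be a bounded domain in a complex Banach space $V\neq\{0\}$. Following \cite{ckk}, the {\it squeezing function} $\sigma_\Omega(p)$ is the supremum of the numbers $r$ for which there is a biholomorphic map $f$ of $\Omega$ onto a domain in the open unit ball $B_H$ of a Hilbert space, with $f(p)=0$ and $rB_H\subset f(\Omega)$. We put $\sigma_\Omega=0$ if there is no such map. The domain is {\it HHR} if its {\it squeezing constant} $\hat\sigma_\Omega=\inf\sigma_\Omega$ is positive.

From now on, $\Omega$ is convex. Each point $p\in\Omega$ determines an equivalent norm
$$
\|v\|_p=\inf\{t>0: p+\zeta v/t\in\Omega \mbox{ whenever } |\zeta|\leq 1\}\qquad (v\in V),
$$
and the Kobayashi metric at $p$ lies between $\frac12\|\cdot\|_p$ and $\|\cdot\|_p$. By a {\it Hilbert norm} on $V$ we mean an equivalent norm coming from an inner product. We attach three numbers to $p$, with the convention $\inf\emptyset=\infty$.
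\begin{itemize}
\item $d_\Omega(p)$ is the infimum of the numbers $M$ such that some Hilbert norm satisfies $\|\cdot\|_p\leq\|\cdot\|\leq M\|\cdot\|_p$.
\item For $0<\theta<1$, $h_{\Omega,\theta}(p)$ is the infimum of $\re N(p)$ over the holomorphic functions $N$ on $\Omega$ such that $\re N(z)\geq\|z-p\|_p^\theta$ for all $z\in\Omega$.
\item $\gamma_\Omega(p)$ is the infimum of the numbers $R$ for which there are a Hilbert norm, whose open unit ball $B$ satisfies $p+B\subset\Omega$, and a holomorphic map $F:\Omega\to RB$ with $F(p)=0$ and $F'(p)=I$. The map $F$ need not be injective.
\end{itemize}
A {\it representing measure} for $p$ is a compactly supported probability measure $\nu$ on $\Omega$ such that $\int\psi\,d\nu=\psi(p)$ for every holomorphic function $\psi$ on $\Omega$. Our principal result is the following.\\

\noindent{\bf Theorem \ref{main}}.
{\it Let $\Omega$ be a bounded convex domain in a complex Banach space and let $0<\theta<1$. The following conditions are equivalent.
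\begin{enumerate}
\item[(i)] $\Omega$ is HHR.
\item[(ii)] $\gamma_\Omega$ is bounded.
\item[(iii)] $d_\Omega$ and $h_{\Omega,\theta}$ are bounded.
\item[(iv)] $d_\Omega$ is bounded, and there is a constant $C$ such that $\nu\{z:\|z-p\|_p>t\}\leq C/t$ for all $t>0$, all $p\in\Omega$ and all representing measures $\nu$ for $p$.
\end{enumerate}
Moreover, $c\,\gamma_\Omega^{-18}\leq\sigma_\Omega\leq 2\gamma_\Omega^{-1}$ for an absolute constant $c>0$.}\\

On a half-plane, the inequality in (iv) is a form of Kolmogorov's weak type inequality for conjugate functions. The theorem implies that the class of HHR convex domains is stable under finite intersections and affine sections.

The norm $|\cdot|_p$ with unit ball $\{v:p\pm v\in\Omega\}$, the {\it Macbeath region} at $p$ (cf.\,\cite{mac}), depends only on the real affine structure of $\Omega$. Let $m(\Omega)$ be the infimum of the numbers $M$ such that, for each $p\in\Omega$, some real Hilbert norm $q$ satisfies $|\cdot|_p\leq q\leq M|\cdot|_p$.\\

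\noindent{\bf Theorem \ref{real}}.
{\it A bounded convex domain $\Omega$ with $m(\Omega)<\infty$ is HHR. If $\omega$ is a bounded convex domain in a real Banach space $X$, then $\omega+i\omega\subset X+iX$ is HHR if and only if $m(\omega)<\infty$.}\\

This contains both the theorem of \cite{kz} and \cite[Theorem 5.3]{ckk} on uniformly elliptic domains. One might hope that boundedness of $d_\Omega$ alone characterises the HHR convex domains. It does not, and in particular the theorem of \cite{kz} fails in $\ell^2$.\\

\noindent{\bf Theorem \ref{example}}.
{\it There is a bounded convex domain $\Omega\subset\ell^2$ which is not HHR, although $d_\Omega\leq 6$ and every boundary point lies on the boundary of an inscribed ball of radius $1/8$.}\\

Let $\kappa_n$ be the infimum of $\hat\sigma_\Omega$ over the convex domains $\Omega\subset\C^n$ containing no complex line. Bharali and Nikolov \cite{bn} asked for the value of $\kappa_n$ and proved
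$$
\kappa_n\geq \frac{1}{\sqrt n\,\big(1+2\sqrt{(4^n-1)/3}\,\big)},
$$
which is the best earlier bound known to us. The polydisc gives $\kappa_n\leq 1/\sqrt n$, by a result of Alexander \cite{a}.\\

\noindent{\bf Theorem \ref{finite}}.
{\it We have $\kappa_n\geq 10^{-4}/\sqrt n$ for all $n$, and
$$
\kappa_n\leq\frac{\pi}{4\sqrt{n-1}}+\frac1{3(n-2)}\qquad(n\geq3).
$$
In particular, $\kappa_n<1/\sqrt n$ for $n\geq 8$.}\\

This settles the order of $\kappa_n$. We do not determine its exact value, and we do not claim that the exponent $18$ in Theorem \ref{main} is optimal.

\section{Representing measures on convex domains}

In this section, we show that a bounded map $F$, as in the definition of $\gamma_\Omega$, forces a weak type inequality, and we convert this inequality into a holomorphic function. We refer to \cite{muji} for holomorphic maps on Banach spaces.

For $p\in\Omega$, the set
$$
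L_p=\{\ell\in V^*:\re\ell(z-p)<1\mbox{ for all }z\in\Omega\}
$$
is convex and weak* compact, and $\|v\|_p=\max_{\ell\in L_p}|\ell(v)|$ by the Hahn--Banach theorem. The open unit ball $B$ of a norm $\|\cdot\|$ satisfies $p+B\subset\Omega$ exactly when $\|\cdot\|_p\leq\|\cdot\|$. We shall use Carath\'eodory's inequality: if $\psi$ is holomorphic on the unit disc $\D$, $\psi(0)=0$ and $\re\psi<1$, then the Taylor coefficients of $\psi$ have modulus at most $2$.

\begin{lemma}\label{easy}
We have $1\leq d_\Omega\leq\gamma_\Omega\leq 2/\sigma_\Omega$ and $\gamma_\Omega\leq d_\Omega\, h_{\Omega,\theta}^{1/\theta}$.
\end{lemma}

\begin{proof}
We work at the point $p=0$. If $\|\cdot\|$, $F$ and $R$ are as in the definition of $\gamma_\Omega(0)$, the Schwarz lemma for $\zeta\mapsto F(\zeta v)$ gives $\|v\|\leq R\|v\|_0$. Hence $d_\Omega\leq\gamma_\Omega$.

Let $f:\Omega\to B_H$ be an embedding with $f(0)=0$ and $rB_H\subset f(\Omega)$. Apply Carath\'eodory's inequality to $\zeta\mapsto\ell(f^{-1}(r\zeta w))$, for $\ell\in L_0$ and unit vectors $w\in H$. It shows that the Hilbert norm $\|v\|=\frac2r\|f'(0)v\|_H$ dominates $\|v\|_0$. In this norm, $F=f'(0)^{-1}f$ is bounded by $2/r$. Hence $\gamma_\Omega\leq2/\sigma_\Omega$.

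Finally, let $\|\cdot\|_0\leq\|\cdot\|\leq M\|\cdot\|_0$ and $\re N(z)\geq\|z\|_0^\theta$. We may assume that $a=N(0)$ is real. Then $\re N>0$ on $\Omega$, and the map $F(z)=(a/N(z))^{1/\theta}z$ satisfies $F'(0)=I$ and $\|F\|\leq Ma^{1/\theta}$.
\end{proof}

The next lemma is the key to the necessity of our conditions. Its proof uses the projection onto sums of independent variables, familiar in statistics from \cite{haj}.

\begin{lemma}\label{weak}
Let $B$ be the open unit ball of a Hilbert norm, with $B\subset\Omega$, and let $F:\Omega\to RB$ be holomorphic, with $F(0)=0$ and $F'(0)=I$. Then every representing measure $\nu$ for $0$ satisfies
$$
\nu\{z:\|z\|>t\}\leq 96R^3/t\qquad(t>0).
$$
\end{lemma}

\begin{proof}
Let $Z_1,\ldots,Z_k$ be independent random points with law $\nu$. Their mean lies in $\Omega$, so we can define $Y=F((Z_1+\cdots+Z_k)/k)$. This is a holomorphic function of each $Z_j\in\Omega$. Integrating one variable at a time, we obtain
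$$
\E(Y\,|\,Z_j)=F(Z_j/k),\qquad \E Y=F(0)=0.
$$
The vectors $F(Z_j/k)$ are independent and have mean zero, so they are mutually orthogonal in $L^2$. Each is an orthogonal projection of $Y$, and Bessel's inequality gives
\begin{equation}\label{bessel}
k\int\|F(z/k)\|^2\,d\nu(z)\leq\E\|Y\|^2\leq R^2.
\end{equation}

We have $R\geq1$, and the Cauchy estimates give
$$
\|F(w)-w\|\leq \frac{R\|w\|^2}{1-\|w\|}\leq\frac{\|w\|}2\qquad\Big(\|w\|\leq\frac1{3R}\Big).
$$
Thus $\|F(z/k)\|\geq1/(12R)$ on the shell $k/(6R)<\|z\|\leq k/(3R)$. By (\ref{bessel}), this shell has measure at most $144R^4/k$. Summing over $k,2k,4k,\ldots$, we find
$$
\nu\{z:\|z\|>k/(6R)\}\leq288R^4/k\qquad(k=1,2,\ldots).
$$
If $6Rt\geq1$, take $k=\lfloor6Rt\rfloor\geq3Rt$. If $6Rt<1$, the assertion is trivial.
\end{proof}

We note that, for a non-negative function $\varphi$ and a probability measure $\nu$,
\begin{equation}\label{moment}
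\nu\{\varphi>t\}\leq \frac Ct\ \mbox{ for all }t>0\quad\Longrightarrow\quad\int\varphi^\theta\,d\nu\leq\frac{C^\theta}{1-\theta}.
\end{equation}
The following duality is known from the theory of Lumer's Hardy spaces (cf.\,\cite[Section 7.4]{rudin}). We give a proof which is valid in Banach spaces.

\begin{lemma}\label{dual}
Let $\varphi:\Omega\to[0,\infty)$ be continuous, and suppose that $\int\varphi\,d\nu<a$ for every representing measure $\nu$ for $p$. Then there is a holomorphic function $N$ on $\Omega$ with $N(p)=a$ and $\re N\geq\varphi$.
\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be a compact set containing $p$. Let $\mathcal Y\subset C(K,\mathbb R)$ consist of the real parts of the holomorphic functions on $\Omega$ which vanish at $p$. If $a-\varphi+\mathcal Y$ contained no strictly positive function, the Hahn--Banach theorem would give a probability measure $\nu$ on $K$ which annihilates $\mathcal Y$ and satisfies $\int(a-\varphi)\,d\nu\leq0$. Such a measure represents $p$, contrary to the hypothesis. So there is a holomorphic function $N_K$ on $\Omega$ with $N_K(p)=a$ and $\re N_K>\varphi$ on $K$.

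Put $g_K=1/(1+N_K)$ on $K$ and $g_K=0$ elsewhere, so that $|g_K|\leq1$. Direct the sets $K$ by inclusion. By Tychonoff's theorem, a subnet of $(g_K)$ converges pointwise to a function $g$. On each disc whose closure lies in $\Omega$, the functions $g_K$ are eventually holomorphic, and hence so is $g$. Being bounded and holomorphic on complex lines, $g$ is holomorphic. Since $\re g\geq0$ and $g(p)>0$, it has no zeros, and we can take $N=1/g-1$.
\end{proof}

\section{Characterisation of HHR convex domains}

We now build an embedding from a single holomorphic function $N$. The derivative of $N$ need not decay away from the base point, so we first average over dilations to obtain a function whose derivative does. A small multiple of this function can then be added to one coordinate without destroying injectivity.

\begin{proposition}\label{embed}
Let $B$ be the open unit ball of a Hilbert norm, with $B\subset\Omega$. Suppose that $N$ is holomorphic on $\Omega$, $N(0)=a\geq1$ and $\re N(z)\geq\|z\|^{3/4}$. Then $\sigma_\Omega(0)\geq ca^{-8}$ for an absolute constant $c>0$.
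\end{proposition}

\begin{proof}
The hypotheses persist if we divide the norm by the distance from $0$ to $\partial\Omega$, so we may assume that this distance is $1$. Separating $\Omega$ from an outside point of norm less than $2$, we find a unit vector $e$ such that $\re\langle z,e\rangle>-2$ on $\Omega$. We write $z=z_1e+z'$ with $z'\perp e$. Let
$$
\rho=(12a)^4,\qquad g=\frac{\rho^{3/4}}{\rho^{3/4}+N},\qquad \tau=1-g(0)\leq\frac1{12\sqrt\rho}.
$$
Then $|g(w)|\leq\min\{1,(\rho/\|w\|)^{3/4}\}$, and $|g(w)|\leq1/2$ if $\|w\|\geq\rho$. For $w\in\frac12\Omega$, convexity gives $w+\frac12B\subset\Omega$, and so
\begin{equation}\label{gprime}
\|g'(w)\|\leq4\min\{1,(\rho/\|w\|)^{3/4}\}\qquad(w\in\tfrac12\Omega)
\end{equation}
by the Cauchy estimates. The function $\re(1-g)$ is non-negative, and Harnack's inequality gives $\re(1-g(w))\geq\tau(1-2\|w\|)$ on $B$. It follows that
\begin{equation}\label{greal}
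\re(g(0)-g(w))\geq\tfrac12{\bf 1}_{\{\|w\|\geq\rho\}}-\tau\min\{1,2\|w\|\}\qquad(w\in\Omega).
\end{equation}

Define
$$
\Psi(z)=\int_2^\infty\big(g(0)-g(z/t)\big)\,\frac{dt}{\sqrt t}\qquad(z\in\Omega).
$$
By (\ref{gprime}), the integral converges uniformly, so $\Psi$ is holomorphic. With $r=\|z\|$, the same estimate gives
\begin{align}
\|\Psi'(z)\|&\leq4\int_2^\infty\min\{1,(\rho t/r)^{3/4}\}\,\frac{dt}{t^{3/2}}\notag\\
&\leq4\min\{\sqrt2,\,6\sqrt{\rho/r}\}\leq26\sqrt{\frac{\rho}{2+r}}.\label{psiprime}
\end{align}
Since $\int_0^\infty\min\{1,2r/t\}\,t^{-1/2}dt=4\sqrt{2r}$, we obtain from (\ref{greal})
\begin{equation}\label{psireal}
\re\Psi(z)\geq\sqrt{r/\rho}-\sqrt2-4\tau\sqrt{2r}\geq\tfrac12\sqrt{r/\rho}-\sqrt2.
\end{equation}

Now put
$$
U(z)=1+\sqrt{2+z_1}+\frac{\Psi(z)}{104\sqrt\rho}.
$$
We have $\re(2+z_1)>0$ and $|2+z_1|\leq2+r$. Hence (\ref{psiprime}) and (\ref{psireal}) imply
\begin{equation}\label{U}
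\re\frac{\partial U}{\partial z_1}\geq\Big(\frac1{2\sqrt2}-\frac14\Big)\frac1{\sqrt{|2+z_1|}}>0,\qquad
\re U(z)\geq\frac12+\frac{\sqrt{\|z\|}}{208\rho}.
\end{equation}
For fixed $z'$, the variable $z_1$ ranges over a convex set. Integrating the first inequality along segments, as in the Noshiro--Warschawski theorem, we see that $U$ is injective in $z_1$. Therefore $z\mapsto(U(z),z')$ is injective, and its derivative is invertible everywhere. As $(u,z')\mapsto(1/u,z'/u^2)$ is an automorphism of $\{u\neq0\}$, the map
$$
f(z)=\Big(\frac1{U(0)}-\frac1{U(z)}\Big)e+\frac{z'}{U(z)^2}
$$
is biholomorphic onto a domain, and $f(0)=0$. By (\ref{U}), we have $\|f\|\leq3+(208\rho)^2$ on $\Omega$ and $\|f\|\leq7$ on $B$.

It remains to find a ball in the image. We have
$$
f'(0)v=U(0)^{-2}\big((U'(0)v)e+v'\big),
$$
where $U(0)=1+\sqrt2$, $\|U'(0)\|\leq1$ and $|\partial U/\partial z_1(0)|\geq1/15$. So $\|f'(0)^{-1}\|$ is bounded by an absolute constant. By the Cauchy estimates on $B$, we have $\|f'(0)^{-1}f'(z)-I\|\leq1/2$ on a ball about $0$ whose radius is an absolute constant. The contraction principle then gives $c_0B\subset f(\Omega)$ for an absolute constant $c_0>0$. Hence $\sigma_\Omega(0)\geq c_0/(4+(208\rho)^2)$, where $\rho^2=(12a)^8$.
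\end{proof}

\begin{theorem}\label{main}
Let $\Omega$ be a bounded convex domain in a complex Banach space and let $0<\theta<1$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\Omega$ is HHR.
\item[(ii)] $\gamma_\Omega$ is bounded.
\item[(iii)] $d_\Omega$ and $h_{\Omega,\theta}$ are bounded.
\item[(iv)] $d_\Omega$ is bounded, and there is a constant $C$ such that $\nu\{z:\|z-p\|_p>t\}\leq C/t$ for all $t>0$, all $p\in\Omega$ and all representing measures $\nu$ for $p$.
\end{enumerate}
Moreover, $c\,\gamma_\Omega^{-18}\leq\sigma_\Omega\leq 2\gamma_\Omega^{-1}$ for an absolute constant $c>0$.
\end{theorem}

\begin{proof}
The upper bound for $\sigma_\Omega$ is in Lemma \ref{easy}. For the lower bound, translate $p$ to $0$ and take a Hilbert norm and a map $F:\Omega\to RB$ as in the definition of $\gamma_\Omega(0)$. By Lemma \ref{weak} and (\ref{moment}), every representing measure for $0$ satisfies $\int\|z\|^{3/4}d\nu\leq4(96R^3)^{3/4}$. Lemma \ref{dual} supplies a function $N$ as in Proposition \ref{embed}, with $a=5(96R^3)^{3/4}$. Hence $\sigma_\Omega(0)$ is at least an absolute multiple of $R^{-18}$. This proves the last assertion, and with it the equivalence of (i) and (ii).

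Condition (ii) implies (iv) by Lemmas \ref{easy} and \ref{weak}, since the Hilbert norms involved dominate $\|\cdot\|_p$. Next, (iv) implies (iii) by (\ref{moment}) and Lemma \ref{dual}. Finally, (iii) implies (ii) by Lemma \ref{easy}.
\end{proof}

\begin{corollary}\label{stable}
Finite products and nonempty finite intersections of bounded convex HHR domains are HHR. So is a nonempty section of such a domain by a closed complex affine subspace of positive dimension.
\end{corollary}

\begin{proof}
We use condition (iii). For a section, restrict the norms and the functions $N$. For a product or an intersection, $\|\cdot\|_p$ is the maximum of the corresponding norms of the given domains, so it suffices to add the squares of the Hilbert norms and to add the functions $N$.
\end{proof}

\section{Macbeath regions and uniformly elliptic domains}

In this section, we show that both parts of condition (iii) follow from a single condition on the real geometry of $\Omega$. By the Hahn--Banach theorem,
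\begin{equation}\label{macb}
|v|_p=\sup_s\frac{|s(p+v)-s(p)|}{s(p)},
\end{equation}
where $s$ runs over the continuous real affine functions which are positive on $\Omega$. Also, $\|v\|_p=\max_{|\zeta|=1}|\zeta v|_p$. The first step is to enclose $\Omega$ in a cone, by a sampling argument in the spirit of Maurey's empirical method.

\begin{lemma}\label{cap}
Let $0\in\Omega$ and $m(\Omega)<M<\infty$. Then there exists $\ell\in L_0$ such that $|x|_0\leq20M^2(1-\re\ell(x))$ for all $x\in\Omega$.
\end{lemma}

\begin{proof}
Let $\mathcal S=\{1-\re\ell:\ell\in L_0\}$ and $\beta(x)=\max_{s\in\mathcal S}s(x)\geq1$. Then $|x|_0\leq\beta(x)$ on $\Omega$. We claim that every finite convex combination $\bar x=\sum w_ix_i$ of points of $\Omega$ satisfies
\begin{equation}\label{T}
T:=\frac{\sum w_i\beta(x_i)}{\beta(\bar x)}\leq20M^2.
\end{equation}
Granting this, the minimax theorem gives, for each finite subset of $\Omega$, some $s\in\mathcal S$ with $\beta\leq20M^2s$ on that subset. The lemma then follows from the weak* compactness of $L_0$.

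To prove (\ref{T}), let $k=\lceil T\rceil$. Choose $X_1,\ldots,X_k$ independently among the $x_i$, with probabilities proportional to $w_i\beta(x_i)$. For each fixed $s\in\mathcal S$,
$$
\E\frac{s(X_l)}{\beta(X_l)}=\frac{s(\bar x)}{T\beta(\bar x)}\leq\frac1T.
$$
Choose $s_j\in\mathcal S$, depending only on $X_j$, with $s_j(X_j)=\beta(X_j)$. Then $Y_j=\sum_ls_j(X_l)/\beta(X_l)$ satisfies $\E Y_j\leq1+(k-1)/T\leq2$.

Let $\alpha_j$ be proportional to $1/\beta(X_j)$, with $\sum\alpha_j=1$, and put
$$
p=\sum\alpha_jX_j,\qquad v_j=\alpha_j(X_j-p).
$$
Since $\alpha_js_j(X_j)/s_j(p)=1/Y_j$, formula (\ref{macb}) gives $|v_j|_p\geq1/Y_j-\alpha_j$. For any signs $\varepsilon_j$, the point $p+\frac12\sum\varepsilon_jv_j$ is a convex combination of the $X_j$, so $|\sum\varepsilon_jv_j|_p\leq2$. The parallelogram law for a Hilbert norm $q$ with $|\cdot|_p\leq q\leq M|\cdot|_p$ now yields $\sum|v_j|_p^2\leq4M^2$. Hence $\sum1/Y_j\leq1+2M\sqrt k$. Taking expectations and using Jensen's inequality, we get $k/2\leq1+2M\sqrt k$. Therefore $T\leq k\leq16M^2+4\leq20M^2$.
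\end{proof}

\begin{theorem}\label{real}
A bounded convex domain $\Omega$ with $m(\Omega)<\infty$ is HHR. If $\omega$ is a bounded convex domain in a real Banach space $X$, then $\omega+i\omega\subset X+iX$ is HHR if and only if $m(\omega)<\infty$.
\end{theorem}

\begin{proof}
Let $M>m(\Omega)$ and translate a given point of $\Omega$ to $0$. Take a real Hilbert norm $q$ with $|\cdot|_0\leq q\leq M|\cdot|_0$. The formulae
$$
\|v\|^2=q(v)^2+q(iv)^2,\qquad\re Q(v)=q(v)^2-q(iv)^2
$$
define a complex Hilbert norm and a complex quadratic form $Q$, with $|Q(v)|\leq\|v\|^2$. We have $\|\cdot\|_0\leq\|\cdot\|\leq\sqrt2M\|\cdot\|_0$, so $d_\Omega(0)\leq\sqrt2M$.

Take $\ell$ from Lemma \ref{cap} and put $S=21M^3(1-\ell)$, so that $q<\re S$ on $\Omega$. For either choice of the square root,
$$
2\big(\re\sqrt{Q(z)}\big)^2=|Q(z)|+\re Q(z)\leq\|z\|^2+\re Q(z)=2q(z)^2.
$$
Hence both $S+\sqrt Q$ and $S-\sqrt Q$ have positive real part on $\Omega$. The function
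$$
N=(S+\sqrt Q)^{1/2}+(S-\sqrt Q)^{1/2}
$$
is even in $\sqrt Q$, so it is holomorphic. Since $\|z\|^2\leq2|S(z)|^2+|Q(z)|$, we have
$$
(\re N)^2\geq\tfrac12\big(|S+\sqrt Q|+|S-\sqrt Q|\big)\geq\max\{|S|,|Q|^{1/2}\}\geq\|z\|/\sqrt3.
$$
Thus $h_{\Omega,1/2}(0)\leq3\sqrt{21M^3}$, and $\Omega$ is HHR by Theorem \ref{main}.

For $\Omega=\omega+i\omega$, we have $|x+iy|_{p+ip'}=\max\{|x|_p,|y|_{p'}\}$, whence $m(\Omega)\leq\sqrt2\,m(\omega)$. Conversely, $\|x\|_{p+ip}=|x|_p$ for $x\in X$ and $p\in\omega$, so that $m(\omega)\leq\sup d_\Omega\leq2/\hat\sigma_\Omega$.
\end{proof}

John's theorem gives $m(\Omega)\leq\sqrt{2n}$ for a bounded convex domain in $\C^n$. Let us also check the condition for a {\it uniformly elliptic} domain $\Omega$ in a Hilbert space. This means that there are constants $0<r<R$ such that each $b\in\partial\Omega$ admits a unit vector $e$ with
$$
B(b+re,r)\subset\Omega\subset B(b+Re,R),
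$$
where $B(x,t)$ is the open ball with centre $x$ and radius $t$.

\begin{corollary}\label{elliptic}
A uniformly elliptic domain satisfies $m(\Omega)\leq4R/r$. Consequently, every nonempty finite intersection of images of uniformly elliptic domains under real affine homeomorphisms is HHR.
\end{corollary}

\begin{proof}
Let $\delta$ be the distance from $p\in\Omega$ to $\partial\Omega$. If $\delta\geq r/4$, then $\|v\|/R\leq|v|_p\leq4\|v\|/r$.

Next, let $p=b+te$ with $0<t\leq r/2$, and write $v_e=\re\langle v,e\rangle$. For $\rho\in\{r,R\}$, both points $p\pm v$ lie in $B(b+\rho e,\rho)$ if and only if
$$
\|v\|^2+2(\rho-t)|v_e|<t(2\rho-t).
$$
Put $q(v)^2=4\|v\|^2/(rt)+4v_e^2/t^2$. If $q(v)<1$, the inequality holds for $\rho=r$. If $|v|_p<1$, then $\|v\|^2<2Rt$ and $|v_e|<t$. Hence $|v|_p\leq q(v)\leq\sqrt{12R/r}\,|v|_p$.

Any $p$ with $\delta<r/4$ is a limit of such points. Indeed, for $b\in\partial\Omega$ the number $t=\re\langle p-b,e\rangle$ lies between $\delta$ and $\|p-b\|$, so $\|p-b-te\|^2\leq\|p-b\|^2-\delta^2$, and we may let $\|p-b\|\to\delta$. By (\ref{macb}), the ratio $|v|_{p'}/|v|_p$ tends to $1$ uniformly in $v\neq0$ as $p'\to p$. This proves the bound. The last assertion follows from Theorem \ref{real} and Corollary \ref{stable}, since $m$ is a real affine invariant.
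\end{proof}

\section{A convex domain which is not HHR}

Our example contains many long real segments, whose directions cannot be distinguished from their complex rotations by polynomials of a given degree. An uncertainty principle of the kind in \cite{ds} prevents these segments from distorting the norms $\|\cdot\|_p$.

For each $k\geq2$, choose a power of two $n\geq64k^{12}$ and a real orthogonal $n\times n$ matrix $W$ with entries $\pm n^{-1/2}$. The vectors $e_j$ and $iWe_j$, for $1\leq j\leq n$, form an orthonormal basis $\mathcal B$ of $\C^n$ for the real inner product $\re\langle\cdot,\cdot\rangle$, and
\begin{equation}\label{incoh}
|\re\langle ib,b'\rangle|\leq n^{-1/2}\qquad(b,b'\in\mathcal B).
\end{equation}
Let $X_k$ be the Hilbert sum of $k$ copies of $\C^n$, and let $(x_b)$ be the real coordinates of $x\in X_k$ in the basis formed by the $k$ copies of $\mathcal B$. With $\delta=k^{-2}$, put $\eta(t)=t^2$ for $|t|\leq\delta$ and $\eta(t)=2\delta|t|-\delta^2$ otherwise. Define
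$$
\phi_k(x)=\sum_b\eta(x_b)+\big(\max\{\|x\|-k,0\}\big)^2.
$$
This function is convex, its gradient is $4$-Lipschitz, and
\begin{equation}\label{size}
\tfrac12\|x\|^2-k^2\leq\phi_k(x)\leq2\|x\|^2.
\end{equation}

\begin{lemma}\label{levi}
The function $\phi_k-\frac14\|\cdot\|^2$ is plurisubharmonic on $X_k$.
\end{lemma}

\begin{proof}
Since the gradient is Lipschitz, it suffices to show that, for almost every $x$,
$$
D^2\phi_k(x)(v,v)+D^2\phi_k(x)(iv,iv)\geq\|v\|^2\qquad(v\in X_k).
$$
If $\|x\|>2k$, the last term of $\phi_k$ has Hessian at least $I$, which is enough. If $\|x\|<2k$, there are at most $4k^6$ indices $b$ with $|x_b|\geq\delta$. Let $P$ be the real orthogonal projection onto the span of these basis vectors. By (\ref{incoh}), we have $\|PiP\|\leq4k^6/\sqrt n\leq1/2$. The inequality $\|P+P'\|\leq1+\|PP'\|$ for orthogonal projections, with $P'=i^{-1}Pi$, gives $\|Pv\|^2+\|Piv\|^2\leq\frac32\|v\|^2$. The Hessian of $\sum\eta(x_b)$ is $2(I-P)$, and the claim follows.
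\end{proof}

\begin{theorem}\label{example}
There is a bounded convex domain $\Omega\subset\ell^2$ which is not HHR, although $d_\Omega\leq 6$ and every boundary point lies on the boundary of an inscribed ball of radius $1/8$.
\end{theorem}

\begin{proof}
Identify $\ell^2$ with $\C\oplus X_2\oplus X_3\oplus\cdots$, put $\varepsilon_k=2^{-k}$, and let
$$
\Phi(z)=|z_0|^2+\sum_{k\geq2}\varepsilon_k^2\phi_k(z_k/\varepsilon_k),\qquad\Omega=\{\Phi<1\}.
$$
By (\ref{size}), $\frac12\|z\|^2-1\leq\Phi(z)\leq2\|z\|^2$, so $\Omega$ is a convex domain contained in $B(0,2)$. Let $\lambda_p$ be the complex linear functional whose real part is the derivative of $\Phi$ at $p$. The properties of $\phi_k$ give
\begin{gather}
0\leq\Phi(p+v)-\Phi(p)-\re\lambda_p(v)\leq2\|v\|^2,\label{taylor}\\
\max_{|\zeta|=1}\Phi(p+\zeta v)\geq\Phi(p)+\tfrac14\|v\|^2.\label{mean}
\end{gather}
If $p\in\partial\Omega$, then $1=\Phi(p)-\Phi(0)\leq2\|\lambda_p\|$. The set $\{p+v:\re\lambda_p(v)+2\|v\|^2<0\}$ is then a ball in $\Omega$ of radius $\|\lambda_p\|/4\geq1/8$, with $p$ on its boundary. If $p\in\Omega$ and $\Delta=1-\Phi(p)$, then (\ref{taylor}) and (\ref{mean}) give
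\begin{equation}\label{core}
\tfrac12\|v\|_p\leq\max\{|\lambda_p(v)|/\Delta,\ \|v\|/\sqrt\Delta\}\leq2\|v\|_p.
\end{equation}
Hence $d_\Omega\leq4\sqrt2<6$.

Suppose that $\Omega$ is HHR, so that $\gamma_\Omega<R$ for some constant $R$. At the point $p_k=(\sqrt{1-\varepsilon_k^2},0,0,\ldots)$ we have $\Delta=\varepsilon_k^2$. By (\ref{core}), there is a holomorphic map $F:\Omega\to\ell^2$ with $F(p_k)=0$, $F'(p_k)=I$ and $\|F\|\leq2R\varepsilon_k$. Let $\pi_k$ be the orthogonal projection onto $X_k$. Then
$$
F_k(x)=\varepsilon_k^{-1}\pi_kF(p_k+\varepsilon_kx)
$$
is holomorphic on $\{\phi_k<1\}\subset X_k$, with $F_k(0)=0$, $F_k'(0)=I$ and $\|F_k\|\leq2R$.

Let $u=k^{-1/2}(u_1,\ldots,u_k)\in X_k$, where the $u_l$ are independent and uniformly distributed on $\mathcal B\cup-\mathcal B$. Then $\|u\|=1$. Since $\eta(t)\leq2\delta|t|$, we have $\phi_k(tu)\leq2k^{-1/2}$ for real $|t|\leq k$. By convexity and (\ref{size}), $\phi_k(\zeta u)\leq k^{-1/2}+4(\im\zeta)^2<1$ on the rectangle $|\re\zeta|<k/2$, $|\im\zeta|<1/4$. On this rectangle,
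$$
\psi_k(\zeta)=\E\langle F_k(\zeta u),u\rangle
$$
is holomorphic and bounded by $2R$, with $\psi_k(0)=0$ and $\psi_k'(0)=1$.

Fix $j\geq2$. The $j$-th Taylor coefficient of $\psi_k$ is $\E T(u)$, where $T(x)=\langle P_j(x),x\rangle$ and $P_j$ is the homogeneous term of degree $j$ of $F_k$. As $F_k$ is defined on the ball of radius $1/2$, we have $|T(x)|\leq2^{j+1}R\|x\|^{j+1}$. By polarisation, the third real derivative of $T$ is bounded on the closed unit ball by a constant $C=C(j,R)$, independent of $k$.

Choose $\omega\in\C$ with $\omega^{j-1}=-1$, so that $T(\omega u)=-T(u)$. The random vectors $u_l$ and $\omega u_l$ both have mean zero and real covariance $I/(2n)$. Following Lindeberg, replace $u_l$ by $\omega u_l$ for one index $l$ at a time. By Taylor's formula in the $l$-th block, each replacement changes the expectation of $T$ by at most $Ck^{-3/2}$. Therefore
$$
2|\E T(u)|=|\E T(u)-\E T(\omega u)|\leq Ck^{-1/2}.
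$$
By Montel's theorem, a subsequence of $(\psi_k)$ converges to a bounded holomorphic function on the strip $|\im\zeta|<1/4$. We have just shown that the Taylor series of this function is $\zeta$, which is impossible.
\end{proof}

\section{Squeezing constants of convex domains in $\C^n$}

Theorem \ref{main} already gives a polynomial lower bound for $\kappa_n$ on bounded domains, but the correct order requires a different embedding. Here $\Omega\subset\C^n$ is convex, possibly unbounded, and contains no complex line. The definitions of $\sigma_\Omega$, $L_p$ and $\|\cdot\|_p$ apply unchanged, and $\|\cdot\|_p$ is still a norm. We begin with a variant of John's theorem, proved by the method of \cite{kw}.

\begin{lemma}\label{john}
Let $0\in\Omega$. There are a vector $e\in\C^n$ and a probability measure $\mu$ on $L_0$ such that $|\ell(e)-\frac23|\leq\frac13$ on the support of $\mu$, $\re\int\ell(e)\,d\mu\geq\frac23$, and
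$$
\|v\|_0^2\leq26n\int|\ell(v)|^2d\mu(\ell)\qquad(v\in\C^n).
$$
\end{lemma}

\begin{proof}
View the functionals as row vectors. Choose a probability measure $\mu_0$ on $L_0$ maximising the determinant of $\Sigma=\int\ell^*\ell\,d\mu_0$. The maximum is positive since $L_0$ spans the dual space. Varying $\mu_0$ towards a point mass gives $\ell\Sigma^{-1}\ell^*\leq n$ for all $\ell\in L_0$, that is, $\|v\|_0^2\leq n\int|\ell(v)|^2d\mu_0$.

Choose $e$ and $\ell_0\in L_0$ with $\|e\|_0=\ell_0(e)=1$. Let $\mu$ be the average of the point mass at $\ell_0$ and the image of $\mu_0$ under $\ell\mapsto\tilde\ell=(\ell+2\ell_0)/3$. The assertions about $e$ are clear, and the last one follows from $|\ell|^2\leq13(|\tilde\ell|^2+|\ell_0|^2)$.
\end{proof}

\begin{theorem}\label{finite}
We have $\kappa_n\geq 10^{-4}/\sqrt n$ for all $n$, and
$$
\kappa_n\leq\frac{\pi}{4\sqrt{n-1}}+\frac1{3(n-2)}\qquad(n\geq3).
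$$
In particular, $\kappa_n<1/\sqrt n$ for $n\geq 8$.
\end{theorem}

\begin{proof}
We first prove the lower bound, at a point $0\in\Omega$. With $\mu$ from Lemma \ref{john}, identify each $z\in\C^n$ with the function $\ell\mapsto\ell(z)$ in $L^2(\mu)$. Norms and inner products below are those of $L^2(\mu)$, and $P$ is the orthogonal projection onto $\C^n$. Put $\Lambda=\sqrt{26n}$. For $z\in\Omega$, the function $1-z$ has positive real part, and we define
$$
\xi_z=(1-z)^{1/3},\qquad N(z)=\Big(\int\xi_z^2\,d\mu\Big)^{1/2},\qquad G(z)=P\big(\xi_z+\tfrac18N(z){\bf 1}\big).
$$
Since $|\arg\xi_z|<\pi/6$, these maps are holomorphic, $|\arg N|<\pi/6$ and
\begin{equation}\label{N}
\|\xi_z\|/\sqrt2\leq\re N(z)\leq|N(z)|\leq\|\xi_z\|.
\end{equation}

For $z,w\in\Omega$, write $\xi=\xi_z$, $\eta=\xi_w$ and
$$
W=|\xi|^2+|\xi\eta|+|\eta|^2,\qquad J=\int W|\xi-\eta|^2d\mu.
$$
We have $w-z=(\xi-\eta)(\xi^2+\xi\eta+\eta^2)$, and each term of the last factor has argument in $(-\pi/3,\pi/3)$. Hence $\re\langle\xi-\eta,w-z\rangle\geq J/2$. The Cauchy--Schwarz inequality gives
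$$
\Big|\int(w-z)\,d\mu\Big|\leq\sqrt J\,(\|\xi\|+\|\eta\|),\qquad|N(z)^2-N(w)^2|\leq\sqrt{2J}.
$$
By (\ref{N}), the second estimate implies $|N(z)-N(w)|\leq2\sqrt J/(\|\xi\|+\|\eta\|)$. It follows that
\begin{equation}\label{mono}
\re\langle G(z)-G(w),w-z\rangle\geq J/2-J/4=J/4.
\end{equation}
In particular, $G$ is injective, and therefore open.

If $\|z\|<1/\Lambda$, then $z\in\Omega$ and $|z|<1$ pointwise. With $w=0$, we then have $W<4$ and $\|z\|^2\leq4J$. So (\ref{mono}) gives $\|G(z)-G_0\|\geq\|z\|/16$, where $G_0=G(0)$. Consequently, $G(\Omega)$ contains the ball with centre $G_0$ and radius $1/(16\Lambda)$.

Let $\lambda(y)=\langle y,e\rangle$. We have $\|e\|\leq1$, $|\arg e|\leq\pi/6$ and $|\int e\,d\mu|\geq2/3$. Thus (\ref{N}) gives
$$
\re\lambda(G(z))\geq\tfrac18\re\Big(N(z)\int\bar e\,d\mu\Big)\geq\frac{\|\xi_z\|}{24\sqrt2},\qquad\|G(z)\|\leq\tfrac98\|\xi_z\|,
$$
so that $\|G\|<39\re\lambda(G)$. As in the real setting of \cite{nt}, we finish with a projective map. The map $f=(G-G_0)/\lambda(G+G_0)$ satisfies $f(0)=0$ and $\|f\|<39$. It is injective, because
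$$
G=G_0+\frac{2\lambda(G_0)f}{1-\lambda(f)}.
$$
Since $|\lambda(G_0)|\leq9/8$, the same formula shows that $f(\Omega)$ contains the ball about $0$ of radius $1/(48\Lambda)$. Hence $\sigma_\Omega(0)\geq1/(39\cdot48\sqrt{26n})>10^{-4}/\sqrt n$.

For the upper bound, let $m=n-1\geq2$ and consider
$$
\Omega=\Big\{(z_0,\ldots,z_m):\re z_0+\sum_{k=1}^m|\re z_k|<1\Big\},
$$
which contains no complex line. Let $f$ embed $\Omega$ in the Euclidean unit ball $B$, with $f(0)=0$ and $rB\subset f(\Omega)$. For $1\leq k\leq m$, the disc
$$
\zeta\mapsto\frac{-2\zeta^2e_0+2\zeta e_k}{1-\zeta^2}\qquad(\zeta\in\D)
$$
lies in $\Omega$, since $z_0\pm z_k=\pm2\zeta/(1\pm\zeta)$ on it. The Schwarz lemma gives $\|f'(0)e_k\|\leq1/2$.

Let $b_1,\ldots,b_m$ be obtained from $f'(0)e_1,\ldots,f'(0)e_m$ by the Gram--Schmidt process. Write $f^{-1}(rw)=(g_0(w),\ldots,g_m(w))$ for $w\in B$, and $g_k(\zeta b_k)=\sum_{j\geq1}c_{k,j}\zeta^j$. Then $c_{k,1}$ is real and at least $2r$. Also $|c_{k,j}|\leq2$, by Carath\'eodory's inequality for $g_0\pm g_k$. For $0<s<1$ and $w=sm^{-1/2}\sum_k\exp(it_k)b_k$, we have
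$$
\re g_0(w)+\sum_{k=1}^m\operatorname{sgn}(\cos t_k)\re g_k(w)<1.
$$
Average this over the torus, as in \cite{a}. The first term has mean zero. In the $k$-th term of the sum, averaging over the other variables replaces $w$ by its component along $b_k$. The $j$-th Fourier coefficient of $\operatorname{sgn}(\cos t)$ is $0$ for even $j$ and $(-1)^{(j-1)/2}\,2/(\pi j)$ for odd $j$. Letting $s\to1$, we obtain
$$
1\geq\frac{4r\sqrt m}{\pi}-m\sum_{j=3,5,\ldots}\frac4{\pi j}\,m^{-j/2}\geq\frac{4r\sqrt m}\pi-\frac{4\sqrt m}{3\pi(m-1)}.
$$
This is the required bound on $r$. Its product with $\sqrt n$ decreases with $n$, and is less than $1$ for $n=8$.
\end{proof}

\end{document}
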